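\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=26mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\G}{{\mathfrak G}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\ty}{{\mathfrak t}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\pf}[1]{\medskip\noindent{\sc #1}.}
\newcommand{\cqd}{\hfill$\Box$\medskip}

\title{Vector-valued Littlewood-Paley-Stein theory for semigroups
at the endpoint $p=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mart\'\i nez, Torrea and Xu characterized martingale cotype and type
by one-sided $L^p$-inequalities, $1<p<\infty$, for the $g$-function
of a subordinated Poisson semigroup. We extend both characterizations
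to $p=1$, for all semigroups of positive contractions on $L^1$ and
$L^\infty$, with no symmetry and no kernel estimates. Under
martingale cotype, the $g$-function is of weak type $(1,1)$, which
solves their Problem~1, and its $L^1$-norm is controlled by that of
the Poisson maximal function. Under martingale type, the reverse
inequality holds in $L^1$. The constants are absolute multiples of
the martingale constants. We also prove the sharp dimension free
inequality asked for by Xu for the heat semigroup on $\R^n$ and
spaces of martingale cotype $2$. For cotype $q$ we find the optimal
dependence of the $L^q$-inequality on the dimension and on the cotype
constant.

\smallskip
\noindent{\it Key words:} Littlewood-Paley theory, semigroups,
martingale type and cotype, weak type, Davis inequality.
\quad{\it MSC:} 46B20; 42B25, 47D07.
\end{abstract}


\section{Introduction and preliminaries}

A Banach space $\B\ne\{0\}$ has martingale cotype $q\in[2,\infty)$ if
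there is a constant $\m$ such that every finite $\B$-valued
$L^q$-martingale satisfies
$$
\sum_{n=1}^N\E\|f_n-f_{n-1}\|^q\le \m^q\,\E\|f_N\|^q .
$$
It has martingale type $q\in(1,2]$ if instead
$\E\|f_N-f_0\|^q\le\ty^q\sum_n\E\|f_n-f_{n-1}\|^q$. The best
constants, which are at least $1$, are written $\m_q(\B)$ and
$\ty_q(\B)$. These notions are due to Pisier \cite{Pi}. They are dual
to each other, and in particular $\m_{q'}(\B^*)\le2\ty_q(\B)$.

Their counterparts in harmonic analysis involve semigroups. Let
$(\Omega,\mu)$ be $\sigma$-finite. We call a semigroup
$\{T_t\}_{t\ge0}$ {\em admissible} if each $T_t$ is a positive
contraction on $L^p(\Omega)$ for all $1\le p\le\infty$, and the
semigroup is strongly continuous on $L^2$. It is then strongly
continuous on $L^p_\B(\Omega)$ for $1\le p<\infty$, and the adjoint
semigroup $\{\widetilde T_t\}$ is admissible too. Stein's symmetric
diffusion semigroups \cite{St} are those for which, in addition,
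$\widetilde T_t=T_t$ and $T_t1=1$. The subordinated Poisson semigroup
is
$$
P_tf=\int_0^\infty\nu_t(s)\,T_sf\,ds,\qquad
\nu_t(s)=\frac{t}{2\sqrt\pi}\,s^{-3/2}e^{-t^2/4s}.
$$
For almost every $x$ this formula makes $P_tf(x)$ a smooth function
of $t>0$. We denote its derivative by $P'_tf(x)$ and put
$$
\G_qf=\Big(\int_0^\infty\|tP'_tf\|^q\,\frac{dt}t\Big)^{1/q},\qquad
f^*=\sup_{t>0}\|P_tf\|,\qquad
\osc f=\sup_{s,t>0}\|P_sf-P_tf\| .
$$
Norms without a subscript are taken pointwise in the Banach space.
The letter $C$ stands for absolute constants, which may change from
line to line. $F$ is the mean ergodic projection onto the fixed
points of the semigroup, extended contractively to $L^p_\B$,
$1\le p<\infty$.

\medskip

Following the study of the torus in \cite{Xu1}, Mart\'\i nez, Torrea
and Xu \cite[Theorems 2.1 and 2.2]{MTX} proved that $\B$ has
martingale cotype $q$ exactly when $\G_q$ maps $L^p_\B$ to $L^p$,
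$1<p<\infty$, for all symmetric diffusion semigroups, and that the
reverse inequality characterizes martingale type. Xu removed the
subordination in \cite{Xu2}. In \cite[Theorem 1.2]{Xu3} he removed
the symmetry instead: for every strongly continuous semigroup of
positive (or just regular) contractions on $L^p$, $1<p<\infty$,
\begin{align}
\|\G_qf\|_p&\le C\max\{p^{1/q},p'\}\,\m_q(\B)\,\|f\|_p,\label{xu c}\\
\|f-Ff\|_p&\le C\max\{p,(p')^{1/q'}\}\,\ty_q(\B)\,\|\G_qf\|_p.
\label{xu t}
\end{align}
Three of these four orders in $p$ are optimal. The behavior of the
best constant in \eqref{xu t} as $p\to1$ was left open
\cite[Remark 1.3]{Xu3}. Neither inequality says anything at $p=1$,
and \cite[Problem 1]{MTX} asks for which semigroups $\G_q$ is of weak
type $(1,1)$ when $\B$ has martingale cotype $q$.

The endpoint results we know of restrict either the semigroup or the
space. For Banach-valued functions, the weak type is obtained in
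\cite{Xu1,MTX} for the torus, $\R^n$ and the Ornstein-Uhlenbeck
semigroup. Hong, Xu and Zhang \cite{HXZ} remove the factor
$(p')^{1/q'}$ from \eqref{xu t} for semigroups on $\R^n$ whose
kernels satisfy size and H\"older estimates. For scalar functions,
Li, Li and Li \cite{LLL} prove a weak type bound for the Poisson
$g$-function with a constant independent of the geometry. Also for
scalar functions, Mei \cite{Me2} develops a dimension free $H^1$
theory, and proves $\|f-Ff\|_p\le C\|\G_2f\|_p$, $1\le p\le2$, for
all symmetric sub-Markovian semigroups \cite[Theorem 5.1]{Me2}.

\medskip

Our main results, Theorems \ref{cotype} and \ref{type}, need neither
restriction. For every admissible semigroup and every $f\in L^1_\B$,
\begin{align}
\|\G_qf\|_{1,\infty}&\le C\,\m_q(\B)\,\|f\|_1,\label{A}\\
\|\G_qf\|_1&\le C\,\m_q(\B)\,\|f^*\|_1,\label{B}\\
\|f-Ff\|_1\le\|\osc f\|_1&\le C\,\ty_q(\B)\,\|\G_qf\|_1.\label{C}
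\end{align}
So the answer to \cite[Problem 1]{MTX} is: for all subordinated
Poisson semigroups. Inequalities \eqref{B} and \eqref{C} are the
semigroup form of the two halves of Davis' martingale inequality
\cite{Da}. They hold in $L^p$ with the same constants for
$1\le p\le q$. Hence the factor $p'$ in \eqref{xu c} comes only from
the maximal function, and for admissible semigroups the factor
$(p')^{1/q'}$ in \eqref{xu t} can be deleted. In view of
\cite{LLL,Me2}, we claim no priority for scalar functions and
symmetric semigroups.

Section 2 contains the statements and the proof of \eqref{B}. It
combines Pisier's convex function with the running maximum as a
weight, a device that goes back to Garsia's treatment of martingales
\cite{Ga}. Telescoping along lacunary times was used in this subject
by Hyt\"onen and Naor \cite{HN}. In section 3 we prove \eqref{A}, as
part of an extrapolation theorem for an individual semigroup. The
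idea of replacing the Calder\'on-Zygmund decomposition by an obstacle
problem is taken from Ouyang, Spector and Stockdale \cite{OSS}. It
was developed in \cite{LLL,Ou,BHV} and, for uniformly smooth spaces
and $p>1$, in \cite{He}. Section 4 proves \eqref{C} by duality.
Truncated $g$-functions serve there as weights, as they do in the
proof of Fefferman's inequality in \cite{Ga} and in its semigroup
versions by Mei \cite{Me1,Me2}.

The last section applies the same convex function to the heat
semigroup on $\R^n$, without subordination. In connection with a
question of Naor and Young, \cite[Problem 1.8(i)]{Xu3} asks whether
\eqref{xu c} holds for this semigroup with $C$ independent of $n$.
Lai, Li and Li \cite{LaLL} proved this for Hilbert spaces and $q=2$,
and showed that the order $p^{1/q}$ fails for $q>2$. We prove it for
$q=2$ and all Banach spaces (Theorem \ref{heat 2}). For $p=q$ we show
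that the correct constant is
$\m_q(\B)\min\{n,\m_q(\B)^q\}^{1/2-1/q}$ (Theorem \ref{heat q}).
Earlier bounds were $\sqrt n\,\m_q(\B)$ in \cite{HN}, and a dimension
free bound with a larger power of $\m_q(\B)$ in \cite{HL}.

\medskip

We close this section with some elementary facts. The formula for
$\nu_t$ gives
\begin{equation}\label{kernel}
\nu_\sigma\le\frac\sigma\tau\,\nu_\tau\quad(\sigma\ge\tau),\qquad
\tau|\partial_\sigma\nu_\sigma|\le C\nu_\tau\quad(\sigma\ge2\tau),
\qquad\int_0^\infty\partial_\sigma\nu_\sigma(s)\,ds=0 .
\end{equation}
Since $\nu_1$ has an integrable decreasing majorant, the maximal
ergodic theorem \cite[VIII.7]{DS} yields
\begin{equation}\label{max}
\Big\|\sup_{t>0}P_t|h|\Big\|_p\le Cp'\,\|h\|_p,\qquad1<p<\infty .
\end{equation}
For $f\in L^p_\B$, $1\le p<\infty$, the functions $P_tf$ tend in
measure to $f$ as $t\to0$ and to $Ff$ as $t\to\infty$. For the second
limit, use the mean ergodic decomposition of $L^2$, the fact that
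$\|P_t(I-T_s)\|_{2\to2}\to0$, and density. Consequently, almost
everywhere,
\begin{equation}\label{limits}
\|f\|\le f^*,\qquad\|Ff\|\le f^*\le\|Ff\|+\osc f,\qquad
\|f-Ff\|\le\osc f .
\end{equation}


\section{One-sided inequalities for semigroups at the endpoint}

Here are our two main theorems.

\begin{theorem}\label{cotype}
For a Banach space $\B$ and $2\le q<\infty$, the following are
equivalent:
\begin{itemize}
\item[{\sf i)}] $\B$ has martingale cotype $q$.
\item[{\sf ii)}] For each admissible semigroup and each
(equivalently, some) $p\in[1,\infty)$ there is $A_p$ such that
$\|\G_qf\|_p\le A_p\|f^*\|_p$ for all $f\in L^p_\B(\Omega)$.
\item[{\sf iii)}] For each admissible semigroup there is $A$ such
that
$$
\lambda\,\mu\{\G_qf>\lambda\}\le A\,\|f\|_1,\qquad
f\in L^1_\B(\Omega),\ \lambda>0 .
$$
\end{itemize}
One can take $A_p=Cp^{1/q}\m_q(\B)$ and $A=C\m_q(\B)$.
\end{theorem}

\begin{theorem}\label{type}
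For a Banach space $\B$ and $1<q\le2$, the following are equivalent:
\begin{itemize}
\item[{\sf i)}] $\B$ has martingale type $q$.
\item[{\sf ii)}] For each admissible semigroup and each
$p\in[1,\infty)$ there is $A_p$ such that
$\|f-Ff\|_p\le A_p\|\G_qf\|_p$ for all $f\in L^p_\B(\Omega)$.
\end{itemize}
One can take $A_p=Cp\,\ty_q(\B)$. Moreover,
$\|\osc f\|_p\le C\ty_q(\B)\|\G_qf\|_p$ for $1\le p\le q$.
\end{theorem}

We use \eqref{xu c} and \eqref{xu t} only for $p>q$. The range
$1\le p\le q$ is treated all at once by means of the convex function
$$
\varphi(s)=s^q\quad(0\le s\le1),\qquad
\varphi(s)=qs-(q-1)\quad(s\ge1).
$$
Direct inspection shows that, for $1<q<\infty$,
\begin{gather}
\min\{s,s^q\}\le\varphi(s)\le qs,\qquad q(s-1)_+\le\varphi(s),
\label{phi1}\\
\varphi(s)\le s^qV^{1-q}+(q-1)(V-1)\quad\mbox{for all }V\ge1,
\label{phi2}\\
\varphi(s)=qgs-(q-1)g^{q'}\quad\mbox{for }g=\min\{s,1\}^{q-1}.
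\label{phi3}
\end{gather}

\begin{lemma}\label{modular}
If $u,v\ge0$ and $\int\varphi(u/\lambda)\le\int\varphi(v/\lambda)$
for all $\lambda>0$, then $\|u\|_p\le\|v\|_p$ for $1\le p\le q$.
\end{lemma}

\pf{Proof} For $1<p<q$ we have
$\int_0^\infty\varphi(s/\lambda)\lambda^{p-1}d\lambda=c_{p,q}s^p$
with $0<c_{p,q}<\infty$. For the extreme values of $p$, note that
$\lambda\varphi(s/\lambda)\uparrow qs$ as $\lambda\downarrow0$ and
$\lambda^q\varphi(s/\lambda)\uparrow s^q$ as
$\lambda\uparrow\infty$.\cqd

The next lemma is Pisier's renorming argument \cite{Pi}, in a form
that loses nothing in the constant.

\begin{lemma}\label{pisier}
Let $\m=\m_q(\B)<\infty$. There is a function $\psi$ on $\B$ such
that $\psi^{1/q}$ is a seminorm, $\psi(v)\le\|v\|^q$, and every
$q$-integrable random vector $\xi$ satisfies
\begin{equation}\label{convex}
\E\|\xi-\E\xi\|^q\le\m^q\big(\E\psi(\xi)-\psi(\E\xi)\big).
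\end{equation}
Put $\Psi(v,w)=\psi(v)w^{1-q}$. If $w>0$ is a random variable, $w$
and $\|\xi\|^qw^{1-q}$ are integrable, and $c=\E\xi/\E w$, then
\begin{equation}\label{perspective}
\frac{(\E\|\xi-cw\|)^q}{(\E w)^{q-1}}
\le\E\Big(w\Big\|\frac\xi w-c\Big\|^q\Big)
\le\m^q\big(\E\Psi(\xi,w)-\Psi(\E\xi,\E w)\big).
\end{equation}
\end{lemma}

\pf{Proof} Let $\psi(v)$ be the infimum of
$\E\|f_N\|^q-\m^{-q}\sum_{n=1}^N\E\|f_n-f_{n-1}\|^q$ over all finite
simple martingales with $f_0=v$. Then $0\le\psi(v)\le\|v\|^q$ and
$\psi(\lambda v)=|\lambda|^q\psi(v)$. Let $\xi$ be simple. Consider
the martingale which starts at $\E\xi$, moves to $\xi$, and continues
from each value of $\xi$ in a nearly optimal way. It gives
\eqref{convex}. In particular $\psi$ is convex, so $\psi^{1/q}$ is a
continuous seminorm, and \eqref{convex} extends by density. Applying
\eqref{convex} and Jensen's inequality to $\xi/w$, under the
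probability with density $w/\E w$, we get \eqref{perspective}.\cqd

Subordination turns this into a pointwise estimate for the time
derivative.

\begin{lemma}\label{pointwise}
Let $\m$ and $\Psi$ be as above. Suppose $0\le a\in L^1(\Omega)$, and
let $v$ be a strongly measurable $\B$-valued function with
$\|v\|\le1+a$ and $\min\{\|v\|,\|v\|^q\}\in L^1$. For $\tau>0$ put
$$
e=P_\tau\big(\Psi(v,1+a)\big)-\Psi(P_\tau v,1+P_\tau a).
$$
Then almost everywhere $e\ge0$ and, for all $\sigma\ge2\tau$,
$$
\tau\|P'_\sigma v\|\le
C\m\,e^{1/q}(1+P_\tau a)^{1/q'}+\tau|P'_\sigma a| .
$$
\end{lemma}

\pf{Proof} Assume first that $(v,a)=\sum_{i=1}^l(v_i,a_i)\chi_{E_i}$
with disjoint sets of finite measure. Put
$\theta_i(s)=T_s\chi_{E_i}(x)$ for $i\ge1$, and add an index $0$ with
$(v_0,a_0)=(0,0)$ and $\theta_0=1-\sum_{i\ge1}\theta_i\ge0$. Let
$$
\pi_i=\int_0^\infty\nu_\tau\theta_i\,ds,\qquad
\kappa_i=\tau\int_0^\infty\partial_\sigma\nu_\sigma\,\theta_i\,ds,
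\qquad0\le i\le l .
$$
Then $(\pi_i)$ is a probability vector, and by \eqref{kernel} we have
$|\kappa_i|\le C\pi_i$ and $\sum_i\kappa_i=0$. The vector
$c=P_\tau v(x)/(1+P_\tau a(x))$ has norm at most $1$, and
$$
\|\tau P'_\sigma v(x)-c\,\tau P'_\sigma a(x)\|
=\Big\|\sum_i\kappa_i\big(v_i-c(1+a_i)\big)\Big\|
\le C\sum_i\pi_i\|v_i-c(1+a_i)\| .
$$
Now \eqref{perspective} gives the assertion.

In general, choose simple pairs $(v^j,a^j)$ tending to $(v,a)$ almost
everywhere, with $0\le a^j\le a$ and
$\|v^j\|\le\min\{\|v\|,1+a^j\}$. Then
$\Psi(v^j,1+a^j)\le\min\{\|v\|,\|v\|^q\}$. By dominated convergence,
$\Psi(v^j,1+a^j)$ and $a^j$ converge in $L^1$, and $v^j$ converges in
$L^1_\B+L^q_\B$. Pass to the limit along a subsequence for rational
$\sigma$, and then use continuity in $\sigma$.\cqd

In this section and in section 4 we write, for $k\in\mathbb Z$,
$$
t_k=2^k,\qquad Q_k=P_{t_k},\qquad I_k=[3t_k,6t_k].
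$$
Note that $Q_k^2=Q_{k+1}$. Both main theorems use weights which are
subharmonic and decreasing in time. The following lemma says that
such weights are almost invariant under $Q_k$, with errors summable
in $L^1$.

\begin{lemma}\label{weights}
Let $0\le w_t\le w$ for $t>0$, where $J=\int\varphi(w)<\infty$.
Assume that $w_{t+\sigma}\le\min\{w_t,P_\sigma w_t\}$ for all
$t,\sigma>0$. Put
$$
a_k=(w_{t_k}-1)_+,\quad\alpha_k=\|a_k\|_1-\|a_{k+1}\|_1,\quad
\delta_k=Q_ka_k-a_{k+1},\quad b=(w-1)_++\sum_k\delta_k .
$$
Then $\alpha_k\ge0$, $\sum_k\alpha_k\le J/q$, and
\begin{itemize}
\item[{\sf a)}] $\delta_k\ge0$ and $\|\delta_k\|_1\le\alpha_k$;
\item[{\sf b)}] $\|a_k-P_\sigma a_k\|_1\le2\alpha_k$ for
$0<\sigma\le t_k$;
\item[{\sf c)}] $Q_ka_k\le b$ for all $k$, and $\|b\|_1\le2J/q$.
\end{itemize}
\end{lemma}

\pf{Proof} We have $a_{k+1}\le a_k\le(w-1)_+$, and
$\|(w-1)_+\|_1\le J/q$ by \eqref{phi1}. For $0<\sigma\le t_k$,
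$$
w_{t_{k+1}}\le w_{t_k+\sigma}\le P_\sigma w_{t_k}\le1+P_\sigma a_k .
$$
Thus both $a_k$ and $P_\sigma a_k$ majorize $a_{k+1}$, and both have
integral at most $\|a_k\|_1$. Each is therefore within $\alpha_k$ of
$a_{k+1}$ in $L^1$. This gives {\sf a)} and {\sf b)}, and {\sf c)}
follows from {\sf a)}.\cqd

\pf{Proof of Theorem \ref{cotype}} {\sf i)} $\Rightarrow$ {\sf ii)}.
Write $\m=\m_q(\B)$. For $p>q$ use \eqref{xu c} and \eqref{limits}.
For $p\le q$ it suffices, by homogeneity and Lemma \ref{modular}, to
prove
\begin{equation}\label{mod c}
\int\varphi\Big(\frac{\G_qf}{C\m}\Big)\le J:=\int\varphi(f^*).
\end{equation}
We may assume $J<\infty$. Lemma \ref{weights} applies to
$w_t=\sup_{s\ge t}\|P_sf\|$ and $w=f^*$. Let $u_k=Q_kf$. Then
$\|u_k\|\le1+a_k$ and $Q_ku_k=u_{k+1}$. Put
$$
e_k=Q_k\big(\Psi(u_k,1+a_k)\big)-\Psi(u_{k+1},1+a_{k+1}+\delta_k).
$$
If $t\in I_k$, then $P'_tf=P'_\sigma u_k$ with
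$\sigma=t-t_k\in[2t_k,5t_k]$. Lemma \ref{pointwise} gives
$$
\|tP'_tf\|\le C\m\,e_k^{1/q}(1+b)^{1/q'}+6t_k|P'_\sigma a_k| .
$$
To treat the last term, let
$\bar a_k=t_k^{-1}\int_0^{t_k}P_ra_k\,dr$. Then
$$
t_kP'_\sigma a_k=t_kP'_\sigma(a_k-\bar a_k)+P_\sigma(Q_ka_k-a_k).
$$
By \eqref{kernel}, the modulus of this function is at most
$C\beta_k$, where
$$
\beta_k=Q_k\big(|a_k-\bar a_k|+|a_k-Q_ka_k|\big).
$$
Lemma \ref{weights} {\sf b)} shows that $\|\beta_k\|_1\le4\alpha_k$.
Integrating over each $I_k$ and summing, we obtain
\begin{equation}\label{two terms}
\G_qf\le C\m\,(X_1+X_2),\qquad
X_1=\Big(\sum_ke_k\Big)^{1/q}(1+b)^{1/q'},\quad X_2=\sum_k\beta_k .
\end{equation}

Let $N_k=\int\Psi(u_k,1+a_k)$. The integrand is at most
$\min\{\|u_k\|,\|u_k\|^q\}$, so $0\le N_k\le J$. Since
$|\partial_w\Psi(v,w)|\le q-1$ when $\|v\|\le w$, we have
$$
\int e_k\le N_k-N_{k+1}+(q-1)\|\delta_k\|_1,\qquad\mbox{hence}\qquad
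\sum_k\int e_k\le2J .
$$
Therefore, by \eqref{phi2} with $V=1+b$, and by \eqref{phi1},
$$
\int\varphi(X_1)\le2J+(q-1)\|b\|_1\le4J,\qquad
\int\varphi(X_2)\le4q\sum_k\alpha_k\le4J .
$$
By convexity, $\int\varphi((X_1+X_2)/8)\le J$. Together with
\eqref{two terms}, this proves \eqref{mod c}.

{\sf i)} $\Rightarrow$ {\sf iii)}. By the previous part and
\eqref{max}, $\|\G_qf\|_2\le C\m\|f\|_2$. Now apply Theorem
\ref{extrapolation} below.

{\sf ii)} or {\sf iii)} $\Rightarrow$ {\sf i)}. Take the classical
Poisson semigroup on $\R$. By \cite[Corollary 4.2 and Theorem
5.2]{MTX} and \cite{Xu1}, $\B$ has martingale cotype $q$ as soon as
its $g$-function is bounded from $L^p_\B$ to $L^p$ for some
$1<p<\infty$, or from the atomic space $H^1_\B$ to $L^1$, or from
$L^1_\B$ to $L^{1,\infty}$. The third condition follows from
{\sf iii)}. If {\sf ii)} holds with $p>1$, the first follows from
\eqref{max}. If it holds with $p=1$, the second follows from the
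usual bound $\|a^*\|_1\le C$ for atoms, which is valid in any Banach
space.\cqd

\noindent{\bf Remark.} When $\B$ is a Hilbert space, the two theorems
and \eqref{limits} show that $\|f^*\|_1$ and $\|Ff\|_1+\|\G_2f\|_1$
are equivalent, with absolute constants, for all admissible
semigroups.


\section{Weak type and extrapolation}

In this section the admissible semigroup is fixed, and no geometric
assumption is made on the Banach space.

\begin{theorem}\label{extrapolation}
Let $\B$ be any Banach space and $1<q<\infty$. Suppose that
$\|\G_qf\|_{p_0}\le A\|f\|_{p_0}$ on $L^{p_0}_\B(\Omega)$ for one
$p_0\in(1,\infty)$ and some $A>0$. Then
$$
\|\G_qf\|_{1,\infty}\le(2A+C)\|f\|_1,\qquad f\in L^1_\B(\Omega),
$$
and $\G_q$ is bounded from $L^p_\B(\Omega)$ to $L^p(\Omega)$ for
every $p\in(1,\infty)$.
\end{theorem}

We need a decomposition valid in every Banach space. Its scalar part
is the filling scheme of Chacon and Ornstein \cite{CO}, a discrete
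obstacle problem. A continuous time version, in which a complex or
Hilbert-valued potential is dominated by a scalar one, is
\cite[Theorem 2.1]{BHV}. Here we freeze the scalar solution, which
makes the vector-valued equation linear.

\begin{lemma}\label{decomposition}
Let $K$ be a positive operator of norm less than $1$ on
$L^1(\Omega)$. Let $X$ be a Banach space, $f\in L^1_X$ and
$\lambda>0$. There are $g,U\in L^1_X$ and a set $E$ such that
$f=g+(I-K)U$ and
$$
\|g\|_\infty\le\lambda,\qquad\|g\|_1\le\|f\|_1,\qquad
\lambda\mu(E)\le\|f\|_1,\qquad
K(\|U\|)\le\lambda\ \mbox{ outside }E .
$$
\end{lemma}

\pf{Proof} The map $u\mapsto(\|f\|+Ku-\lambda)_+$ is a strict
contraction of the positive cone of $L^1$. Let $u$ be its fixed point
and $z=\|f\|+Ku$. Then $z-u=\min\{z,\lambda\}$, and so
$$
\int\min\{z,\lambda\}=\|f\|_1+\int Ku-\int u\le\|f\|_1 .
$$
Put $\theta=u/z\in[0,1]$, with $0/0=0$. Then $u=\theta(\|f\|+Ku)$,
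that is, $u=\sum_{j\ge0}(\theta K)^j(\theta\|f\|)$. Define
$U=\sum_{j\ge0}(\theta K)^j(\theta f)$. It satisfies $\|U\|\le u$ and
$U=\theta(f+KU)$. Let $g=(1-\theta)(f+KU)$ and $E=\{z>\lambda\}$.
Then $f+KU=g+U$, $\|g\|\le(1-\theta)z=\min\{z,\lambda\}$ and
$K(\|U\|)\le z$. All the assertions follow.\cqd

\pf{Proof of Theorem \ref{extrapolation}} Fix $0<\varepsilon<1/2$.
Give $D=[2\varepsilon,1/\varepsilon]$ the measure $dt/t$, and put
$$
Y=L^q_\B(D),\qquad\Lambda f=(tP'_tf)_{t\in D},\qquad
K=(1-\varepsilon^2)P_\varepsilon .
$$
By \eqref{kernel}, $\Lambda$ maps $L^p_\B$ to $L^p_Y$ for all
$1\le p<\infty$. By monotone convergence it is enough to find bounds
independent of $\varepsilon$.

We have $tP'_t(I-K)=\int_0^\infty\kappa_t(s)T_s\,ds$, where
$$
\kappa_t=-t\int_t^{t+\varepsilon}\partial_r^2\nu_r\,dr
+\varepsilon^2t\,\partial_t\nu_{t+\varepsilon}.
$$
Differentiation gives
$|\partial_r^2\nu_r(s)|\le Crs^{-5/2}e^{-r^2/8s}$. For
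$t\ge2\varepsilon$ we have
$e^{-t^2/8s}\le e^{-t^2/16s}e^{-\varepsilon^2/4s}$. Using
\eqref{kernel} for the second term, we get
$$
|\kappa_t(s)|\le
C\Big(\frac{t^2}s\,e^{-t^2/16s}+\varepsilon t\Big)\nu_\varepsilon(s),
\qquad t\in D .
$$
The bracket has norm at most $C$ in $L^1(D)$ and in $L^\infty(D)$.
Hence
\begin{equation}\label{kappa}
\|\kappa_\cdot(s)\|_{L^q(D)}\le C\nu_\varepsilon(s),
\end{equation}
and Minkowski's inequality gives, with an absolute constant $C_0$,
\begin{equation}\label{bad}
\|\Lambda(I-K)U\|_Y\le C_0\,K(\|U\|)\quad\mbox{almost everywhere.}
\end{equation}
Decompose $f$ by Lemma \ref{decomposition}. Outside $E$, the left
side of \eqref{bad} is at most $C_0\lambda$. Therefore
$$
\mu\{\|\Lambda f\|_Y>(A+C_0)\lambda\}
\le\mu(E)+\mu\{\|\Lambda g\|_Y>A\lambda\}
\le\frac{\|f\|_1}\lambda+\frac{\|g\|_{p_0}^{p_0}}{\lambda^{p_0}}
\le\frac{2\|f\|_1}\lambda .
$$
This is the weak type inequality. The Marcinkiewicz theorem gives the
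range $1<p<p_0$.

For $p>p_0$, let $Y'=L^{q'}_{\B^*}(D)$ and
$\widetilde\Lambda h=\int_Dt\widetilde P'_th_t\,dt/t$. By duality,
$\widetilde\Lambda$ has norm at most $A$ from $L^{p_0'}_{Y'}$ to
$L^{p_0'}_{\B^*}$. By \eqref{kappa} and H\"older's inequality,
$\|\widetilde\Lambda(I-\widetilde K)U\|\le
C_0\widetilde K(\|U\|_{Y'})$. So the same argument, with $X=Y'$ in
Lemma \ref{decomposition}, bounds $\widetilde\Lambda$ on
$L^{p'}_{Y'}$ for $1<p'<p_0'$, uniformly in $\varepsilon$. Since
$L^{p'}_{Y'}$ norms $L^p_Y$, the proof is complete.\cqd


\section{Duality}

The reverse inequality at $p=1$ is not a formal consequence of
Theorem \ref{cotype}, since $\G_{q'}$ is in general unbounded on
$L^\infty$. We use instead a weighted estimate on the dual side, in
which Lemma \ref{weights} allows a summation by parts. Throughout
this section $1<q\le2$, $\B$ has martingale type $q$, and
$\m=\m_{q'}(\B^*)\le2\ty_q(\B)$. The function $\psi$ is that of Lemma
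\ref{pisier} for $\B^*$ and $q'$, while $\varphi$ still has exponent
$q$.

\begin{lemma}\label{carleson}
Let $a_k$ and $J$ be as in Lemma \ref{weights}. Let $0\le g\le1$ be
integrable, and let $g_j$, $|j|\le N$, be strongly measurable
$\B^*$-valued functions with $\sum_j\|g_j\|\le g$. Put $g_j=0$ for
$|j|>N$ and
$$
\gamma_k=\sum_{j\le k}g_j,\qquad v_k=\widetilde Q_k\gamma_k,\qquad
e_k=\widetilde Q_k\big(\psi(v_k)\big)-\psi(\widetilde Q_kv_k).
$$
Then
$$
\sum_{|k|\le N}\int(1+a_k)\,e_k\le C^{q'}\big(J+\|g\|_{q'}^{q'}\big).
$$
\end{lemma}

\pf{Proof} Let $\rho=\sup_k\widetilde Q_kg\le1$ and $z_k=\psi(v_k)$.
Then $z_k$ is integrable, $0\le z_k\le1$, and
$z_{-N-1}=e_{-N-1}=0$. The vectors $v_{k+1}$ and
$\widetilde Q_kv_k=\widetilde Q_{k+1}\gamma_k$ have norm at most
$\rho$, and their difference is $\widetilde Q_{k+1}g_{k+1}$. As
$\psi^{1/q'}$ is a seminorm dominated by the norm,
$$
e_k\le\big(\widetilde Q_kz_k-z_{k+1}\big)
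+q'\rho^{q'-1}\widetilde Q_{k+1}(\|g_{k+1}\|).
$$
Multiply by $1+a_k$, integrate, and sum over $-N-1\le k\le N$. Four
sums appear.

The first is $\sum_k\int(\widetilde Q_kz_k-z_{k+1})$. It is at most
$0$, by $L^1$-contractivity and telescoping. In the second we sum by
parts and use $a_{k-1}\ge a_{k+1}$:
$$
\sum_k\int a_k(\widetilde Q_kz_k-z_{k+1})
\le\sum_{|k|\le N}\int z_k\,(Q_ka_k-a_{k-1})
\le\sum_k\|\delta_k\|_1\le J .
$$
For the third we apply \eqref{max} twice, first to $P_t$ on $L^q$ and
then to $\widetilde P_t$ on $L^{q'}$:
\begin{align*}
q'\sum_k\int\rho^{q'-1}\widetilde Q_{k+1}(\|g_{k+1}\|)
&\le q'\int g\,\sup_kQ_k(\rho^{q'-1})\\
&\le C(q')^2\|g\|_{q'}\|\rho\|_{q'}^{q'-1}
\le C^{q'}\|g\|_{q'}^{q'} .
\end{align*}
Finally, $Q_{k+1}a_k\le2Q_ka_k\le2b$ by \eqref{kernel}. So the fourth
sum is at most
$$
q'\sum_k\int\|g_{k+1}\|\,Q_{k+1}a_k\le2q'\|b\|_1\le4q'J .
$$
Adding the four estimates proves the lemma.\cqd

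\pf{Proof of Theorem \ref{type}} The implication {\sf ii)}
$\Rightarrow$ {\sf i)} is contained in \cite[Theorem 2.2]{MTX}.
Assume {\sf i)}. If $p>q$, then $(p')^{1/q'}\le2$ and we use
\eqref{xu t}. By \eqref{limits} and Lemma \ref{modular}, everything
else follows from
\begin{equation}\label{mod t}
\int\varphi\Big(\frac{\osc f}{C\m}\Big)\le J:=\int\varphi(\G_qf).
\end{equation}
We assume $J<\infty$ and write $\Phi_r=rP'_r$.

{\em The weights.} Let $w=\G_qf$ and $w_t=\G_q(P_tf)$. Then
$$
w_t^q=\int_t^\infty(r-t)^{q-1}\|P'_rf\|^q\,dr ,
$$
so $w_t\le w$ and $w_t$ decreases in $t$. Also
$w_{t+\sigma}\le P_\sigma w_t$, because $\|P_\sigma h\|\le
P_\sigma(\|h\|)$ for functions $h$ with values in $L^q_\B(dr/r)$.
Thus Lemma \ref{weights} applies. Put
$$
h_k=\Big(\int_{3t_k}^{12t_k}\|\Phi_rf\|^q\,\frac{dr}r\Big)^{1/q}.
$$
The formula for $w_t^q$ gives
$h_k^q\le\frac32(w_{t_k}^q-w_{t_{k+4}}^q)$. For $s\le w_{t_k}$ we
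have $\varphi'(s)\ge qs^{q-1}(1+a_k)^{1-q}$. Hence
\begin{equation}\label{first factor}
\sum_kh_k^q(1+a_k)^{1-q}
\le\frac32\sum_k\big(\varphi(w_{t_k})-\varphi(w_{t_{k+4}})\big)
\le6\varphi(w).
\end{equation}

{\em A reproducing formula.} Define
$$
R_k=\frac1{\log2}\int_{I_k}(P_{2r}f-\Phi_{2r}f)\,\frac{dr}r .
$$
For $t\in I_{k+1}$ we have
$\|P_tf-R_k\|\le3\int_{I_{k+1}}\|\Phi_rf\|\,dr/r\le3w$. Therefore
\begin{equation}\label{osc}
\osc f\le6w+\sup_NO_N,\qquad O_N=\max_{|i|,|j|\le N}\|R_i-R_j\| .
\end{equation}
Since $\partial_r(P_{2r}-\Phi_{2r})=-4rP''_{2r}=-4\Phi_r^2/r$, there
are scalar functions $0\le\omega_k\le4$ such that
$$
y_k:=R_k-R_{k+1}
=\int_{3t_k}^{12t_k}\omega_k(r)\,\Phi_r\Phi_rf\,\frac{dr}r .
$$
Fix $N$ and put $Y=\max_{|j|\le N}\|\sum_{k=j}^Ny_k\|$. Then
$O_N\le2Y$.

{\em The pairing.} Let $0\le g\le1$ be supported on a set of finite
measure. Then $\int gY$ is the supremum, over all $(g_j)$ as in Lemma
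\ref{carleson}, of the modulus of
$$
\sum_{|j|\le N}\int\Big\langle\sum_{k=j}^Ny_k,\,g_j\Big\rangle
=\sum_{|k|\le N}\int_\Omega\int_{3t_k}^{12t_k}\omega_k(r)
\langle\Phi_rf,\widetilde\Phi_r\gamma_k\rangle\,\frac{dr}r\,d\mu .
$$
Here $\widetilde\Phi_r\gamma_k=r\widetilde P'_{r-t_k}v_k$. Apply
Lemma \ref{pointwise} to the adjoint semigroup, $\B^*$ and $q'$, with
$a=0$. It gives
$\|\widetilde\Phi_r\gamma_k\|\le C\m\,e_k^{1/q'}$. The pairing is
thus bounded by $C\m\sum_k\int h_ke_k^{1/q'}$. By H\"older's
inequality, \eqref{first factor} and Lemma \ref{carleson},
$$
\int gY\le\lambda\,J^{1/q}\big(J+\|g\|_{q'}^{q'}\big)^{1/q'},
\qquad\mbox{where }\lambda=C\m .
$$
Young's inequality turns this into
$$
\int\big(qg\,Y/\lambda-(q-1)g^{q'}\big)\le qJ\le2J .
$$
Take $g=\min\{Y/\lambda,1\}^{q-1}\chi_E$ and let the set $E$ of
finite measure increase to $\Omega$. By \eqref{phi3},
$\int\varphi(O_N/2\lambda)\le\int\varphi(Y/\lambda)\le2J$. Since
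$O_N$ increases with $N$, the same bound holds for $\sup_NO_N$. Now
\eqref{osc} and the convexity of $\varphi$ give \eqref{mod t}.\cqd


\section{Heat semigroup on $\R^n$}

Let $Z$ be a standard Gaussian vector in $\R^n$, and put
$$
H_tf(x)=\E f(x+\sqrt tZ),\qquad
\Hh_qf=\Big(\int_0^\infty\|t\partial_tH_tf\|^q\,\frac{dt}t\Big)^{1/q}.
$$
The normalization of time has no effect on $\Hh_q$.

\begin{theorem}\label{heat 2}
Let $\B$ have martingale cotype $2$. For all $n\ge1$, $1<p<\infty$
and $f\in L^p_\B(\R^n)$,
$$
\|\Hh_2f\|_p\le C\max\{\sqrt p,\,p'\}\,\m_2(\B)\,\|f\|_p .
$$
\end{theorem}

The order in $p$ and the linear dependence on $\m_2(\B)$ are both
optimal, by the lower bounds in \cite[Corollary 1.7]{Xu3}.

\begin{theorem}\label{heat q}
Let $2\le q<\infty$ and $n\ge1$.
\begin{itemize}
\item[{\sf i)}] If $\m_q(\B)\le\m$, then for all
$f\in L^q_\B(\R^n)$, with $C_q$ depending only on $q$,
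$$
\|\Hh_qf\|_q\le C_q\,\m\,\min\{n,\m^q\}^{\frac12-\frac1q}\,\|f\|_q .
$$
\item[{\sf ii)}] For each $1<r\le2$ there is an $L^r$-space $\B$ with
$\m_q(\B)\le C(r')^{1/q}$ for which the norm of $\Hh_q$ on
$L^q_\B(\R^n)$ is at least
$C^{-1}(r')^{1/q}\min\{n,r'\}^{\frac12-\frac1q}$.
\end{itemize}
Thus {\sf i)} is sharp in $n$ and $\m$ simultaneously, and the best
dimension free power of $\m$ is $\m^{q/2}$.
\end{theorem}

For a linear map $L:\R^n\to\B$ we write $\|L\|$ for its operator norm
and $\|L\|_\gamma=(\E\|LZ\|^2)^{1/2}$. Note that
$\|L\|\le\|L\|_\gamma$. Gradients are regarded as such maps.

\begin{lemma}\label{infinitesimal}
Let $\m=\m_2(\B)<\infty$, and let $\Psi$ be as in Lemma \ref{pisier}
with $q=2$. Suppose that $v:\R^n\to\B$ and $w:\R^n\to(0,\infty)$ are
smooth, and that $w$ and $v/w$ are bounded. Then at every point
$$
\liminf_{h\downarrow0}\frac{\m^2}h
\Big(H_h\big(\Psi(v,w)\big)-\Psi(H_hv,H_hw)\Big)
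\ge w\,\|\nabla(v/w)\|_\gamma^2 .
$$
\end{lemma}

\pf{Proof} Apply the second inequality in \eqref{perspective} to the
values of $v$ and $w$ at $x+\sqrt hZ$. Here
$c=H_hv(x)/H_hw(x)=(v/w)(x)+O(h)$. Divide by $h$ and use Fatou's
lemma.\cqd

\begin{lemma}\label{gauss}
Let $L:\R^n\to\B$ be linear, let $\eta>0$ be a bounded function of
$Z$, and let $s>1$. Then
$$
\E\big(\|LZ\|^2\eta\big)\le8\|L\|_\gamma^2\,\E\eta
+8\|L\|^2\,\frac{\E\eta^s-(\E\eta)^s}{(s-1)(\E\eta)^{s-1}} .
$$
\end{lemma}

\pf{Proof} We may assume $\E\eta=1$ and $L\ne0$. Put
$X=(\|LZ\|-\E\|LZ\|)_+^2/(4\|L\|^2)$. By Gaussian concentration
\cite{Le}, the probability that $\|LZ\|$ exceeds its mean by $a>0$ is
at most $\exp(-a^2/2\|L\|^2)$. Hence $\E e^X\le2$. By Jensen's
inequality for the probability with density $\eta$,
$$
\E(X\eta)\le\log\E e^X+\E(\eta\log\eta)
\le\log2+\frac{\E\eta^s-1}{s-1}.
$$
To conclude, use $\|LZ\|^2\le2\|L\|_\gamma^2+8\|L\|^2X$ and
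$2+8\log2\le8$.\cqd

\pf{Proof of Theorem \ref{heat 2}} Write $\m=\m_2(\B)$. By density we
may take $f\in C_c^\infty(\R^n)\otimes\B$ with $\|f\|_p=1$. Let
$u_t=H_tf$ and $\dot u_t=\partial_tu_t$. Differentiating
$u_{r+t}(x)=\E u_r(x+\sqrt tZ)$ in $t$, we find
\begin{equation}\label{dilation}
2\sqrt t\,\dot u_{r+t}(x)=\E\big(\nabla u_r(x+\sqrt tZ)\,Z\big).
\end{equation}
By interpolation it is enough to consider $p\le2$ and $p\ge4$.

{\em The case $1<p\le2$.} We follow the scheme of Stein's scalar
argument \cite[Chapter II]{St}. Let $\rho_t=H_t(\|f\|)$, so that
$\rho_t>0$ and $\|u_t\|\le\rho_t$. Define
$$
B(v,\rho)=\m^2\,\Psi(v,\rho^{2-p})+\frac{\rho^p}{p-1},\qquad
D(t)=\int_{\R^n}B(u_t,\rho_t)\,dx .
$$
Then $0\le D\le\m^2+p'$, and $D(t)-D(t+h)$ is the integral of
$$
d_h=H_h\big(B(u_t,\rho_t)\big)-B(H_hu_t,H_h\rho_t).
$$
We have $H_h(\rho_t^{2-p})\le(H_h\rho_t)^{2-p}$, and $\Psi$ decreases
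in its second variable. So $d_h\ge0$, and Lemma \ref{infinitesimal}
with $w=\rho_t^{2-p}$ gives
\begin{align*}
\liminf_{h\downarrow0}\frac{d_h}h
&\ge\rho_t^{p-2}\Big(\Big\|\nabla u_t-(2-p)\frac{u_t}{\rho_t}
\otimes\nabla\rho_t\Big\|_\gamma^2+\frac p2|\nabla\rho_t|^2\Big)\\
&\ge\frac14\,\rho_t^{p-2}\|\nabla u_t\|_\gamma^2 .
\end{align*}
Thus $D$ decreases, and by Fatou's lemma
$\int\rho_t^{p-2}\|\nabla u_t\|_\gamma^2\,dx\le-4D'(t)$ for almost
every $t$. Put
$$
\Theta(x)=\int_0^\infty\E\Big(\|\nabla u_t(x+\sqrt tZ)Z\|^2\,
\rho_t(x+\sqrt tZ)^{p-2}\Big)\,dt .
$$
For fixed $Z$ we can translate $x$, and therefore
$$
\int\Theta\,dx=\int_0^\infty\!\!\int\rho_t^{p-2}
\|\nabla u_t\|_\gamma^2\,dx\,dt\le4(\m^2+p').
$$
By \eqref{dilation}, the Cauchy-Schwarz inequality and
$H_t(\rho_t^{2-p})\le\rho_{2t}^{2-p}$,
$$
(\Hh_2f)^2=\int_0^\infty4t\|\dot u_{2t}\|^2\,dt
\le\Big(\sup_t\rho_t\Big)^{2-p}\,\Theta .
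$$
Rota's theorem and Doob's inequality give
$\|\sup_t\rho_t\|_p\le p'$, see \cite[Chapter IV]{St}. By H\"older's
inequality,
$$
\|\Hh_2f\|_p\le2(p')^{1-p/2}(\m^2+p')^{1/2}\le Cp'\m .
$$

{\em The case $p\ge4$.} Let $s=(p/2)'$, so that $s-1=2/(p-2)$. Take a
bounded $w^0\ge0$ with $\|w^0\|_s\le1$, and put
$w=w^0+\|f\|^{p-2}$ and $w_t=H_tw$. Then $\|w\|_s\le2$. It suffices
to show that $\int(\Hh_2f)^2w\le Cp\,\m^2$.

The term $\|f\|^{p-2}$ is added in order to control the operator norm
of the gradient. Indeed,
$\nabla u_t(x)e=t^{-1/2}\E(\langle Z,e\rangle f(x+\sqrt tZ))$ for
$e\in\R^n$. Since $p-2\ge2$, it follows that
\begin{equation}\label{op}
t\,\|\nabla u_t\|^2\le H_t(\|f\|^2)\le w_t^{s-1}.
\end{equation}
From $\dot u_{4t}=H_t\dot u_{3t}$, \eqref{dilation} and a
translation, we get
$$
4t\int\|\dot u_{4t}\|^2w\,dx
\le\int\E\big(\|\nabla u_{2t}(y)Z\|^2\,w_t(y-\sqrt tZ)\big)\,dy .
$$
Apply Lemma \ref{gauss} with $\eta=w_t(y-\sqrt tZ)$, whose mean is
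$w_{2t}(y)$. Then use \eqref{op} at time $2t$ and integrate in $t$.
This yields
\begin{equation}\label{split}
\int(\Hh_2f)^2w\le16\int_0^\infty\!\!\int
\|\nabla u_t\|_\gamma^2\,w_t\,dy\,dt
+\frac{16}{s-1}\int_0^\infty
\big(\|w_t\|_s^s-\|w_{2t}\|_s^s\big)\frac{dt}t .
\end{equation}
The function $t\mapsto\|w_t\|_s^s$ decreases, so the last integral is
at most $\|w\|_s^s\log2$. The second term is thus at most $Cp$.

For the first term, fix $t$ and $x$. The function
$r\mapsto H_{t-r}(\psi(u_r))(x)$ is nonnegative and decreasing on
$[0,t]$. Estimating its derivative as before, by Lemma
\ref{infinitesimal} with $w=1$ and Fatou's lemma, we obtain
\begin{equation}\label{energy}
\int_0^tH_{t-r}\big(\|\nabla u_r\|_\gamma^2\big)\,dr
\le\m^2H_t(\|f\|^2).
\end{equation}
We finish with the argument of Garsia's lemma \cite{Ga}. Fix $T>0$.
Let $(W_r)$ be Brownian motion started at $x$, with expectation
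$\E_x$, and put
$S_\tau=\int_0^\tau\|\nabla u_{T-r}(W_r)\|_\gamma^2\,dr$. This is a
bounded, continuous, increasing process. By \eqref{energy} and the
Markov property, the conditional expectation of $S_T-S_\tau$ at time
$\tau$ is at most that of $\m^2\|f(W_T)\|^2$. With $l=p/2$ we get
$$
\E_xS_T^l=l\,\E_x\int_0^T(S_T-S_\tau)\,d(S_\tau^{l-1})
\le l\,\m^2\,\E_x\big(\|f(W_T)\|^2S_T^{l-1}\big).
$$
Hence $\E_xS_T^l\le(l\m^2)^l\,\E_x\|f(W_T)\|^p$. Integrating in $x$
and using H\"older's inequality,
$$
\int_0^T\!\!\int\|\nabla u_t\|_\gamma^2\,w_t\,dy\,dt
=\int\E_x\big(S_T\,w(W_T)\big)\,dx\le l\,\m^2\|w\|_s\le p\,\m^2 .
$$
Let $T\to\infty$ and insert this in \eqref{split}.\cqd

\pf{Proof of Theorem \ref{heat q}} {\sf i)}. For $v\in L^q_\B(\R^n)$
and $\tau>0$ put
$$
N(v)=\int\psi(v)\,dx,\qquad
\mathcal E_\tau(v)=\big(N(v)-N(H_\tau v)\big)^{1/q}\le\|v\|_q .
$$
Let $\omega(v,b)=(\E\|v(\cdot+bZ)-v\|_q^q)^{1/q}$. Both $N(H_tv)$ and
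$\omega(H_tv,b)$ decrease in $t$. Write $\sqrt2Z$, in distribution,
as the difference of two independent copies of $Z$. By translation
invariance and \eqref{convex},
$\omega(v,\sqrt{2\sigma})\le2\m\,\mathcal E_\sigma(v)$. Apply this to
$H_{j\sigma}v$, $0\le j<l$, and add the $q$-th powers. If
$l\sigma\le\tau$, we obtain
$$
\omega(H_\tau v,\sqrt{2\sigma})\le2\m\,l^{-1/q}\,\mathcal E_\tau(v).
$$
Let $0<h\le\tau$ and $b=\sqrt{\tau+h}-\sqrt\tau\le h/(2\sqrt\tau)$.
The definition of $H_t$ gives
$\|(H_{\tau+h}-H_\tau)u\|_q\le\omega(u,b)$ for any $u$. Take
$u=H_\tau v$, $\sigma=b^2/2$ and $l=\lceil(\tau/h)^2\rceil$. Then
$l\sigma\le\tau$, and so
\begin{equation}\label{holder}
\|(I-H_h)H_{2\tau}v\|_q\le2\m\,(h/\tau)^{2/q}\,\mathcal E_\tau(v).
\end{equation}
The same bound holds with $H_h$ replaced by
$M_h=h^{-1}\int_0^hH_\sigma\,d\sigma$. With $A=-\Delta/2$ we have
$AM_h=(I-H_h)/h$. Let $k=\lceil q\rceil$ and $z=H_{2k\tau}v$. We
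claim that
\begin{equation}\label{claim}
\tau\|Az\|_q\le C_q\min\{\m^{q/2},\ \m\,n^{\frac12-\frac1q}\}\,
\mathcal E_\tau(v).
\end{equation}

The first bound is a Marchaud type argument. Put
$h_0=\tau(2\m)^{-q/2}\le\tau$. For $h\le h_0$, inequality
\eqref{holder} and its $k$-fold iterate give
$$
\|(I-H_h)z\|_q\le\mathcal E_\tau(v),\qquad
\|(I-M_h)^kz\|_q\le(h/h_0)^2\,\mathcal E_\tau(v).
$$
Let $J_h=I-(I-M_h)^k=M_h\sum_{i<k}(I-M_h)^i$. Then
$\|AJ_h\|_{q\to q}\le2^{k+1}/h$ and
$\|AJ_{h_0}z\|_q\le2^k\mathcal E_\tau(v)/h_0$. From
$$
J_{h/2}-J_h=J_{h/2}(I-M_h)^k-J_h(I-M_{h/2})^k
$$
we deduce
$\|A(J_{h/2}-J_h)z\|_q\le C_q\,h\,h_0^{-2}\mathcal E_\tau(v)$. Sum
over $h=2^{-j}h_0$, $j\ge0$, and note that $AJ_hz=J_hAz\to Az$. This
gives $\|Az\|_q\le C_q\mathcal E_\tau(v)/h_0$, as required.

For the second bound, the kernel of $AH_\tau$ has $L^1$-norm
$\E\big||Z|^2-n\big|/(2\tau)\le\sqrt n/\tau$. Use \eqref{holder} with
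$h=\tau/\sqrt n$ in the identity
$$
AH_{3\tau}v=h^{-1}(I-H_h)H_{3\tau}v+AH_\tau(I-M_h)H_{2\tau}v .
$$
We get $\tau\|AH_{3\tau}v\|_q\le4\m\,n^{1/2-1/q}\mathcal E_\tau(v)$.
As $2k\ge3$, this completes the proof of \eqref{claim}.

Finally take $v=H_\tau f$ in \eqref{claim}, raise to the power $q$,
and integrate against $d\tau/\tau$. Statement {\sf i)} follows, since
$$
\int_0^\infty\big(N(H_\tau f)-N(H_{2\tau}f)\big)\frac{d\tau}\tau
\le\|f\|_q^q\,\log2 .
$$

{\sf ii)}. Let $d=\min\{n,\lfloor r'\rfloor\}$ and $\B=L^r(\R^d)$.
The $2$-uniform convexity of $L^r$ gives $\m_2(\B)\le C\sqrt{r'}$,
see \cite{BCL,Pi}. The map that sends a function to its martingale
differences has norm at most $2$ from $L^\infty_\B$ to
$\ell^\infty(L^\infty_\B)$. By interpolation,
$\m_q(\B)\le C\m_2(\B)^{2/q}\le C(r')^{1/q}$.

Let $\phi_s$ be the centered Gaussian density on $\R^d$ with
covariance $sI$. Then $\|\phi_s\|_r=s^{-d/2r'}\|\phi_1\|_r$ and
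$2s\,\partial_s\phi_s(y)=(|y|^2/s-d)\phi_s(y)$. Under the probability
proportional to $\phi_s^r\,dy$, the variable $r|y|^2/s$ is chi-square
with $d$ degrees of freedom. Its $L^1$-distance from the constants is
at least $C^{-1}\sqrt d$. Therefore
$$
s\|\partial_s\phi_s\|_r\ge C^{-1}\sqrt d\,s^{-d/2r'}\|\phi_1\|_r .
$$
Define $f(x)=\phi_1(x'+\cdot)/\|\phi_1\|_r\in\B$, where $x'$ consists
of the first $d$ coordinates of $x$. Then $\|f(x)\|=1$ and
$H_tf(x)=\phi_{1+t}(x'+\cdot)/\|\phi_1\|_r$. Since $d\le r'$, for all
$x$ and all $T>1$,
$$
\Big(\int_1^T\|t\partial_tH_tf(x)\|^q\,\frac{dt}t\Big)^{1/q}
\ge C^{-1}\sqrt d\,\Big(\int_1^Tt^{-qd/2r'}\,\frac{dt}t\Big)^{1/q}.
$$
Replace $f$ by $f\chi_{\{|x|\le R\}}$. As $R\to\infty$, the resulting
change in the left side tends to $0$ uniformly for $|x|\le R-\sqrt R$.
So the right side is a lower bound for the norm of $\Hh_q$. Letting
$T\to\infty$, we see that this norm is at least
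$C^{-1}\sqrt d\,(r'/d)^{1/q}$.\cqd

The arguments of this section use the translations of $\R^n$, and
those of sections 2--4 use subordination. We therefore leave the
following question open.

\medskip

\noindent{\bf Problem.} {\em Is the $g$-function of an arbitrary
symmetric diffusion semigroup, taken without subordination, bounded
on $L^q_\B(\Omega)$ with norm at most $C_q\,\m_q(\B)^{q/2}$?}


\end{document}
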